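# Generalization Error Estimation Along the Entire Path of Primal–Dual Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines for how many iterations the generalization error of a convex regression algorithm can be estimated by a Stein correction of its training error. Existing guarantees for such corrections fix the iteration count $t$ as the sample size $n$ grows. For the Chambolle–Pock and proximal gradient methods under Gaussian designs, we prove that the covariance-dependent estimator of Tan and Bellec (2026) has error $O(\sqrt{t/n})$ as long as the iterates stay bounded. No strong convexity is needed, and both the loss and the penalty may be non-smooth. This rate is sharp, so the estimator is consistent for every $t=o(n)$ and can fail when $t$ is proportional to $n$. A new covariance-free estimator attains the same rate. Stopping it after polynomially many iterations gives uniform consistency over the whole infinite path, minimizer included, for problems such as the $\ell_1$-penalized least absolute deviations estimator and the square-root Lasso with Gaussian noise. Finally, for nonlinear proximal maps and non-Gaussian designs with dependent coordinates, both estimators have error $O(t\sqrt{\log n/n})$.

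## 1. Introduction

Least absolute deviations regression with an $\ell_1$ penalty (the LAD-Lasso) and the square-root Lasso are convex programs in which neither the loss nor the penalty is differentiable. They are commonly solved by primal–dual splitting (Chambolle and Pock, 2011). When the dimension $p$ is comparable to the sample size $n$, the training error of an iterate is a poor guide to its prediction risk. We study how to estimate that risk when the algorithm is run for a long time.

Long runs are the typical case, because splitting methods converge slowly on non-smooth problems. They also matter for early stopping. A guarantee for the first $T$ iterates, with $T$ fixed, cannot tell whether stopping is better than solving the problem.

For minimizers, derivative-based risk estimates are well developed when the loss is smooth; see Bellec (2020) and, for recent progress on approximate leave-one-out, Lin et al. (2026). Wang et al. (2018) proposed formulas for non-smooth losses and supported them empirically.

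For iterates, Luo, Ren and Barber (2023) approximate leave-one-out cross-validation under smoothness and curvature conditions, and Patil, Wu and Tibshirani (2024) analyze exact leave-one-out for least squares. Han and Xu (2024) estimate the risk of gradient descent using the mean-field theory of Han (2024). Closest to our work are Bellec and Tan (2024) and Tan and Bellec (2024, 2026), who correct the training error by Stein's formula for proximal gradient, stochastic gradient and primal–dual methods. Their bounds multiply Lipschitz constants across iterations, so they grow at least exponentially in $t$. Tan and Bellec (2026) go beyond Gaussian designs only for square-root ridge, whose primal update is linear. They list growing horizons, nonlinear proximal maps and broader designs as open directions.

Polynomial horizons are known in other settings, notably for approximate message passing (Li and Wei, 2024). Han (2025) treats long horizons for gradient descent when $n/p$ is large, and describes long-time validity of mean-field theory for $p\asymp n$ as open.

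We now preview the estimators. The algorithm produces primal iterates $b^t\in\mathbb R^p$ and dual iterates $u^t\in\mathbb R^n$. For a test loss $\ell$, the target is
$$
\mathcal R_t=\mathbb E\big[\ell(y_{\rm new},x_{\rm new}^\top b^t)\mid X,y\big].
$$
Let $Q_{ts}\in\mathbb R^{p\times p}$ be the linear response of $b^t$ to a perturbation of the primal update at time $s$, and let $\Sigma$ be the design covariance. The covariance-dependent estimator of Tan and Bellec (2026) is
$$
\widetilde{\mathcal R}_t=\frac1n\sum_{i=1}^n\ell\Big(y_i,\;x_i^\top b^t+\sum_{s=1}^t w_{ts}u_i^s\Big),
\qquad w_{ts}=\frac{\operatorname{Tr}(\Sigma Q_{ts})}{\sqrt n}. \tag{1.1}
$$
Our $w_{ts}$ is their $-w_{t+1,s}$. To avoid $\Sigma$, we set one observation aside and use its covariate vector to probe the trace. We call the result $\widehat{\mathcal R}_t$.

The paper makes four contributions.

1. **Long horizons.** Under Gaussian designs, both estimators have error $O(\sqrt{t/n})$, with a constant free of $t$, $n$ and $p$ (Theorems 3.1 and 3.3).
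2. **Sharpness.** A matching lower bound holds for $\widetilde{\mathcal R}_t$. Moreover, for least absolute deviations its correction vanishes as $t\to\infty$ (Theorem 3.2).
3. **The entire path.** Despite this, an estimate frozen at time $n^{2/5}$ is consistent simultaneously for all iterates and for their limit (Theorem 3.4).
4. **Universality.** The same estimators remain consistent for $t=o(\sqrt{n/\log n})$ when the rows of the design are Lipschitz images of Gaussian vectors (Theorem 3.6).

Section 2 describes the algorithms, Section 3 states the results, and Section 4 discusses their limits. All proofs are in the Supplementary Material.

## 2. Non-smooth Regression and Monotone Iterations

We observe $y=Xb^*+\varepsilon$ with $X\in\mathbb R^{n\times p}$, and write $A=X/\sqrt n$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\|\cdot\|_{\rm F}$ the Frobenius norm. For a convex loss $f$ and a convex penalty $g$, the objective is
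$$
\mathcal F(b)=f\Big(\frac{Xb-y}{\sqrt n}\Big)+g(b). \tag{2.1}
$$
Fix step sizes $\sigma,\tau>0$ and a parameter $\theta\in[0,1]$. Starting from $u^0=0$ and $b^0=\bar b^0=0$, we iterate
$$
\begin{aligned}
u^t&=\phi_t\big(\theta u^{t-1}+\sigma(A\bar b^{t-1}-y/\sqrt n)\big),\\
b^t&=\psi_t\big(b^{t-1}-\tau A^\top u^t\big),\qquad
\bar b^t=b^t+\theta(b^t-b^{t-1}).
\end{aligned}\tag{2.2}
$$
The maps $\phi_t$ and $\psi_t$ will be *firmly nonexpansive*, meaning that
$$
\|\phi(a)-\phi(a')\|^2\le\langle\phi(a)-\phi(a'),a-a'\rangle .
$$
The proximal map of every closed proper convex function has this property.

### 2.1. Examples

*Chambolle–Pock.* Take $\theta=1$, $\phi_t=\operatorname{prox}[\sigma f^*]$ and $\psi_t=\operatorname{prox}[\tau g]$, where $f^*$ is the convex conjugate of $f$. For the LAD loss $f=n^{-1/2}\|\cdot\|_1$, the map $\phi_t$ clips each coordinate to $[-n^{-1/2},n^{-1/2}]$. For the square-root loss $f=\|\cdot\|$, it projects onto the unit ball. The Lasso penalty is $g=\lambda\|\cdot\|_1/\sqrt n$ with $\lambda>0$ fixed.

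*Proximal gradient.* If $\nabla f$ is $\sigma$-Lipschitz, take $\theta=0$, $\phi_t=\nabla f(\cdot/\sigma)$ and $\psi_t=\operatorname{prox}[\tau g]$. For separable $f$, setting the coordinates of $\phi_t$ outside a prescribed batch to zero gives the mini-batch version.

### 2.2. Linearized iteration

Let $\Phi_s$ and $\Psi_s$ be the Jacobians of $\phi_s$ and $\psi_s$ at the arguments realized in (2.2). Given inputs $\alpha^s\in\mathbb R^n$ and $\beta^s\in\mathbb R^p$, consider
$$
\begin{aligned}
v^s&=\Phi_s\big(\theta v^{s-1}+\sigma(A\bar k^{s-1}+\alpha^s)\big),\\
k^s&=\Psi_s\big(k^{s-1}-\tau(A^\top v^s-\beta^s)\big),\qquad
\bar k^s=k^s+\theta(k^s-k^{s-1}),
\end{aligned}\tag{2.3}
$$
with $v^0=0$ and $k^0=\bar k^0=0$. The response matrices $P_{ts}$ and $Q_{ts}$ are defined by
$$
k^t=\sum_{s=1}^t\big(P_{ts}\alpha^s+Q_{ts}\beta^s\big). \tag{2.4}
$$
They can be computed from the data.

## 3. Risk Estimation over Long Horizons

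Fix $B\ge2$ and assume $n\ge3$. Unless stated otherwise, $C$ denotes a constant depending only on $B,\sigma,\tau$ and the constant $\kappa$ below.

**Assumption 1.** The rows of $X$ are $x_i=H(z_i)$, where the $z_i$ are i.i.d. standard Gaussian vectors of any dimension, $H$ is $\kappa$-Lipschitz, and $\mathbb E x_i=0$. The $\varepsilon_i$ are i.i.d. and independent of the $z_i$.

We write $\Sigma=\mathbb E[x_ix_i^\top]$ and call the design *Gaussian* if $H$ is linear.

**Assumption 2.** The maps $\phi_t,\psi_t$ are deterministic and firmly nonexpansive. Each comes with a Borel choice of Jacobian $D$ that satisfies $\|Dv\|^2\le\langle Dv,v\rangle$ for all $v$, and for which the chain rule holds almost everywhere along Lipschitz curves.

The second sentence fixes the convention at kinks. For separable maps, any Borel version of the derivative with values in $[0,1]$ works. For semialgebraic maps, any Borel selection of the Clarke Jacobian works (Bolte and Pauwels, 2021). This covers the square-root loss, the group Lasso, SLOPE and the nuclear norm.

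Our bounds hold on the event that the step sizes are admissible and the iterates are bounded:
$$
\Omega_t=\Big\{\sqrt{\sigma\tau}\,\|A\|\le1-\frac1B,\quad
\max_{0\le s\le t}\big(\|u^s\|\vee\|b^s-b^*\|\big)\le B\Big\}.
$$
The second condition need not become more restrictive with time. For Chambolle–Pock with a 1-Lipschitz loss, it holds for all $t$ at once when $b^*$ and some minimizer of $\mathcal F$ have bounded norm (Lemma E.1).

### 3.1. Generalization error

**Assumption 3.** The test loss is $\ell(y,a)=L(y-a)-L(y)$, where either

- (i) $L$ is 1-Lipschitz, or
- (ii) $L(r)=r^2$ and $\mathbb E\varepsilon_1^2\le B$.

Subtracting $L(y)$ does not affect comparisons between iterates. In case (i) it makes $\mathcal R_t$ finite without any moment condition on the noise.

### 3.2. Why the error grows like the square root of time

The accuracy of (1.1) is governed by the total sensitivity $\mathbb E\sum_{i,j}\|\partial b^t/\partial x_{ij}\|^2$. Grönwall's inequality bounds it by $C^t$. Nonexpansiveness, used as in Hardt, Recht and Singer (2016), bounds it by $Ct^2$.

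We obtain $Ct$ in two steps. First, monotonicity bounds the squared norm of the solution of (2.3) by a sum of $t$ *signed* inner products between inputs and outputs. Second, we sum these inner products over all entries of $X$ before taking any absolute value. The sums are divergences, and Gaussian integration by parts shows that each has expectation $O(1)$ for $t\le n$.

### 3.3. Covariance-dependent risk estimator

**Theorem 3.1.** *Let Assumptions 1–3 hold with a Gaussian design. Then for all $p$ and all $t\ge1$,*
$$
\mathbb E\Big[\mathbb I_{\Omega_t}\min\big\{1,(\widetilde{\mathcal R}_t-\mathcal R_t)^2\big\}\Big]\le\frac{Ct}{n}.
$$

The next result shows that the dependence on $t$ cannot be improved.

**Theorem 3.2.** *Consider the Chambolle–Pock recursion with $g=0$ and $\Sigma=I_p$.*

*(a) Take the square-root loss, the squared test loss, $b^*=0$, $\sigma=\tau=1/4$ and $B=3$. There is an absolute constant $c>0$ such that, whenever $1\le t\le cn$, some $p<n$ and some centered Gaussian noise of variance at most one satisfy*
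$$
\mathbb P\Big(\Omega_t\cap\big\{|\widetilde{\mathcal R}_t-\mathcal R_t|\ge c\sqrt{t/n}\big\}\Big)\ge\frac12 .
$$

*(b) Take the LAD loss, $p<n$ and $N(0,1)$ noise. Almost surely on $\{\sigma\tau\|A\|^2<1\}$, the estimate $\widetilde{\mathcal R}_t$ converges as $t\to\infty$ to the training error of the minimizer.*

The limit in (b) is biased by a constant when $p\asymp n$. With the uncentered absolute test loss, the risk is at least $\sqrt{2/\pi}$. Comparison with the least-squares residuals shows that the expected training error is at most $\sqrt{2/\pi}\sqrt{1-p/n}$.

### 3.4. Covariance-free risk estimator

**Assumption 4.** The $i$th coordinate of $\phi_t(a)$ vanishes whenever $a_i=0$. In addition, either $\mathbb E\varepsilon_1^2\le B$, or $\mathbb E|\varepsilon_1|\le B$ and all coordinates of $\phi_t$ are bounded by $B/\sqrt n$.

This holds for the square-root loss under a second moment of the noise, and for the LAD loss under a first moment.

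**Definition.** Draw an index $I$ uniformly from $\{1,\dots,n\}$, independently of the data. Run (2.2) and (2.3) without observation $I$, keeping the normalization $\sqrt n$ and restricting $\phi_t$ and its Jacobian to the other coordinates. Denote the results by $\check b^t,\check u^t,\check Q_{ts}$, and set
$$
\widehat{\mathcal R}_t=\frac1{n-1}\sum_{i\ne I}\ell\Big(y_i,\;x_i^\top\check b^t+\sum_{s=1}^t\hat w_{ts}\check u_i^s\Big),
\qquad \hat w_{ts}=\frac{x_I^\top\check Q_{ts}x_I}{\sqrt n}.
$$

The weights are the trace estimates of Hutchinson (1990), with a data point as the only probe. All weights up to time $T$ are obtained from $T$ runs of (2.3). No matrix is inverted, in contrast with the covariance-free weights of Tan and Bellec (2026).

**Theorem 3.3.** *Let Assumptions 1–4 hold with a Gaussian design. Then for all $p$ and all $t\ge1$,*
$$
\mathbb E\Big[\mathbb I_{\Omega_t}\min\big\{1,(\widehat{\mathcal R}_t-\mathcal R_t)^2\big\}\Big]\le\frac{Ct}{n}.
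$$

The target $\mathcal R_t$ is still the risk of the iterate computed from all $n$ observations.

### 3.5. The entire path and the minimizer

By Theorem 3.2, the correction cannot be trusted at arbitrarily late times. We show that the risk settles well before the correction breaks down. In this subsection $n\to\infty$, and $\gamma,\varsigma,B_0$ are further fixed positive constants.

**Assumption 5.** The recursion is Chambolle–Pock and the design is Gaussian, with
$$
\Sigma\succeq\kappa^{-2}I_p,\qquad p\le\gamma n,\qquad \sqrt{\sigma\tau}\,\kappa(1+\sqrt\gamma)<1,\qquad \|b^*\|\le B_0 .
$$
The domain $\mathcal U$ of $f^*$ is a compact subset of the unit ball on which $f^*$ is continuous. The functions $f,g$ are finite, with $f(0)=g(0)=0$. With probability tending to one, $\mathcal F$ has a minimizer of norm at most $B_0$. Finally, one of the following holds:

- (a) $\varepsilon_i\sim N(0,\varsigma^2)$, and $\min\mathcal F\ge1/B_0$ with probability tending to one;
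- (b) $g$ is $1/B_0$-strongly convex.

For the LAD-Lasso and the square-root Lasso with Gaussian noise, the two conditions on $\mathcal F$ hold automatically, for every $\lambda>0$ and without sparsity of $b^*$ (Lemma E.3). Let $\mathcal R_\infty$ be the risk of the minimizer $b^\infty=\lim_t b^t$, which exists with probability tending to one.

**Theorem 3.4.** *Let Assumptions 1–5 hold, and let $T=T_n\ge1$ be deterministic. If $T=o(n)$, then*
$$
\widehat{\mathcal R}_T-\mathcal R_\infty=O_{\mathbb P}\big(\sqrt{T/n}+T^{-1/4}\big).
$$
*If $T=o(\sqrt n)$, then*
$$
\sup_{1\le t\le\infty}\big|\widehat{\mathcal R}_{t\wedge T}-\mathcal R_t\big|=O_{\mathbb P}\big(T/\sqrt n+T^{-1/4}\big).
$$
*The same bounds hold for $\widetilde{\mathcal R}$.*

In particular, the risk of the LAD-Lasso minimizer is estimated consistently at every time $1\ll T\ll n$, without knowledge of $\Sigma$. The second bound immediately gives an oracle inequality over the infinite path.

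**Corollary 3.5 (Early stopping).** *Under Assumptions 1–5, let $\hat t$ minimize $\widehat{\mathcal R}_t$ over $1\le t\le n^{2/5}$. Then*
$$
\mathcal R_{\hat t}-\inf_{1\le t\le\infty}\mathcal R_t=O_{\mathbb P}(n^{-1/10}).
$$

### 3.6. Beyond Gaussian designs

Assumption 1 allows linear transformations of i.i.d. uniform variables, the non-Gaussian design simulated by Tan and Bellec (2026). It also allows centered strongly log-concave laws (Caffarelli, 2000) and centered outputs of Lipschitz neural networks with Gaussian input.

**Theorem 3.6.** *Let Assumptions 1, 2 and 3(i) hold, with $p\le\gamma n$. Then for all $t\ge1$, with $C$ depending also on $\gamma$,*
$$
\mathbb E\Big[\mathbb I_{\Omega_t}\min\big\{1,|\widetilde{\mathcal R}_t-\mathcal R_t|\big\}\Big]\le Ct\sqrt{\frac{\log n}{n}} .
$$
*If Assumption 4 also holds, the same bound holds for $\widehat{\mathcal R}_t$.*

*Remark 1.* With sub-Gaussian noise, the squared risk can be estimated through the $2M$-Lipschitz loss $L(r)=r^2-(|r|-M)_+^2$ with $M=\log n$. On $\Omega_t$ this changes the risk by $O(1/n)$, and it costs a factor $\log n$ in the bound.

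*Remark 2.* Discrete designs cannot be allowed at this level of generality. Suppose $(X,y)$ takes finitely many values. Up to time $t$, the ridge proximal map is then evaluated at finitely many points. It can be flattened near these points, keeping its values there and its firm nonexpansiveness. The iterates are unchanged, but all weights become zero.

## 4. Discussion

For bounded monotone iterations under Gaussian designs, the worst-case error of the Stein correction has order $\sqrt{t/n}$. Its window of validity is long enough to reach the limiting risk, so one finite run evaluates the whole path.

Several questions remain. We do not know whether Theorem 3.6 holds with $\sqrt t$ in place of $t$, and we do not claim that the exponents in Theorem 3.4 are optimal. Without strong convexity, that theorem uses Gaussian noise. Accelerated methods fall outside (2.2). We have also not analyzed the triangular-system weights of Tan and Bellec (2026) over long horizons.

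---

# Supplementary Material

**Appendix roadmap.**

| Section | Task |
|---|---|
| A | Splits the error into five residuals and bounds them using a sensitivity estimate, Proposition A.1. |
| B | Proves Theorems 3.1, 3.3 and 3.6. |
| C | Proves the energy inequality, the Stein lemma and Proposition A.1. |
| D | Proves Theorem 3.2. |
| E | Proves Theorem 3.4 and checks its assumptions for the Lasso penalty. |

## A. Proof strategy and residual bounds

In Appendices A–C we fix $1\le t\le n$, since the bounds are trivial for $t>n$. We assume $\|b^*\|\le B$, since otherwise $\Omega_t$ is empty. Write $h^s=b^s-b^*$ and $\bar h^s=\bar b^s-b^*$.

Let $Z$ be the matrix with rows $z_i$. Derivatives are taken with $\varepsilon$ held fixed: $\nabla$ is with respect to $Z$, $\nabla_i$ with respect to $z_i$, and $\partial_{ij}$ with respect to $z_{ij}$. The symbol $\bar{\mathbb E}$ denotes expectation given $\varepsilon$, and $\mathbb E_i$ integrates out $z_i$ alone. The vector $x_0$ is an independent copy of $x_1$. By Gaussian concentration, $\|\Sigma\|\le\kappa^2$ and $\mathbb E(x_0^\top h)^4\le C\|h\|^4$.

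### A.1. Localization

Put $\rho=\sqrt{\sigma\tau}\|A\|$ and $N=\max_{0\le s\le t}(\|u^s\|\vee\|h^s\|)$. With $[a]=\min\{1,\max\{a,0\}\}$, define the cutoff
$$
\chi=[\,2B(1-\rho)-1\,]\cdot[\,2-N/B\,].
$$
Then $\chi=1$ on $\Omega_t$, while $\chi>0$ implies $\rho<1-1/(2B)$ and $N<2B$. Set
$$
\tilde h^s=\chi h^s,\qquad \tilde h^s_{(i)}=\mathbb E_i\tilde h^s,\qquad
\mathcal E=\max_{0\le s\le t}\bar{\mathbb E}\|\nabla\tilde h^s\|_{\rm F}^2 .
$$
The vector $\tilde h^s_{(i)}$ plays the role of a leave-one-out iterate. The Gaussian Poincaré inequality gives
$$
\sum_i\bar{\mathbb E}\|\tilde h^s-\tilde h^s_{(i)}\|^2\le\mathcal E. \tag{A.1}
$$
Define the exact and probed corrections by
$$
J_i^s=\sum_{r=1}^s u_i^rQ_{sr},\qquad
c_i^s=\frac{\operatorname{Tr}(\Sigma J_i^s)}{\sqrt n},\qquad
\hat c_i^s=\frac{x_0^\top J_i^sx_0}{\sqrt n}.
$$
The error of the $i$th corrected prediction is
$$
d_i^s=\chi\,(x_i^\top h^s+c_i^s)-x_i^\top\tilde h^s_{(i)},
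$$
and $\hat d_i^s$ is defined in the same way from $\hat c_i^s$.

**Proposition A.1.** *Under Assumptions 1 and 2, the following hold for every value of $\varepsilon$.*

*(a) For a Gaussian design, $\ \mathcal E+\bar{\mathbb E}\|d^t\|^2+\bar{\mathbb E}\|\hat d^t\|^2\le Ct$.*

*(b) If $p\le\gamma n$, then $\mathcal E\le Ct^2$ and $\ \bar{\mathbb E}\|d^t\|_1+\bar{\mathbb E}\|\hat d^t\|_1\le Ct\sqrt{n\log n}$, with $C$ depending also on $\gamma$.*

The proof is in Appendix C.

### A.2. Error decomposition

The decomposition adapts those of Rahnama Rad, Zhou and Maleki (2020) and Tan and Bellec (2026). We drop the superscript $t$ from $\tilde h$ and $d$. Let
$$
\ell_i(a)=L(\varepsilon_i-a)-L(\varepsilon_i),
$$
and for deterministic $h$ let $m_i(h)=\bar{\mathbb E}\,\ell_i(x_0^\top h)$ and $m(h)=\mathbb E\,m_1(h)$. Since $h^0=-b^*$, we have $\mathcal R_t=m(h^t)-m(h^0)$. Therefore, on $\Omega_t$,
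$$
\widetilde{\mathcal R}_t-\mathcal R_t=\Delta_0+\Delta_1+\Delta_2+\Delta_3+\Delta_4, \tag{A.2}
$$
where
$$
\begin{aligned}
\Delta_0&=m(h^0)-\tfrac1n\textstyle\sum_i\ell_i(x_i^\top h^0),\\
\Delta_1&=\tfrac1n\textstyle\sum_i\big\{\ell_i(x_i^\top\tilde h_{(i)}+d_i)-\ell_i(x_i^\top\tilde h_{(i)})\big\},\\
\Delta_2&=\tfrac1n\textstyle\sum_i\big\{\ell_i(x_i^\top\tilde h_{(i)})-m_i(\tilde h_{(i)})\big\},\\
\Delta_3&=\tfrac1n\textstyle\sum_i\big\{m_i(\tilde h_{(i)})-m_i(\tilde h)\big\},\\
\Delta_4&=\tfrac1n\textstyle\sum_i m_i(\tilde h)-m(\tilde h).
\end{aligned}
$$
Put $\omega_i=1$ under Assumption 3(i) and $\omega_i=1+\varepsilon_i^2$ under Assumption 3(ii). Let $\omega$ be their average, so that $\mathbb E\omega\le C$.

**Lemma A.2.** *Under Assumptions 1–3,*
$$
\mathbb E[\Delta_0^2+\Delta_4^2]\le\frac Cn,\qquad
\bar{\mathbb E}[\Delta_2^2+\Delta_3^2]\le\frac{C\omega(1+\mathcal E)}n,\qquad
\min\{1,\Delta_1^2\}\le\frac{C\omega\|d\|^2}{n}+\Delta_2^2 .
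$$
*In case (i), also $|\Delta_1|\le\|d\|_1/n$.*

*Proof.* In both cases, for $\|h\|,\|h'\|\le2B$,
$$
\bar{\mathbb E}\big(\ell_i(x_0^\top h)-\ell_i(x_0^\top h')\big)^2\le C\omega_i\|h-h'\|^2. \tag{A.3}
$$
Taking $h'=0$ bounds $\Delta_0$, which is a centered i.i.d. average. The bound on $\Delta_3$ follows from (A.3), Cauchy–Schwarz and (A.1).

*Control of $\Delta_2$.* Let $Y_i$ be the $i$th summand. For $l\ne i$, let $Y_{il}$ be the same expression with $\mathbb E_l\tilde h_{(i)}$ in place of $\tilde h_{(i)}$. Then $\mathbb E_iY_i=\mathbb E_iY_{il}=0$, and $Y_{il}$ does not depend on $z_l$. Hence
$$
\bar{\mathbb E}[Y_iY_l]=\bar{\mathbb E}[(Y_i-Y_{il})(Y_l-Y_{li})].
$$
By (A.3) and Jensen's inequality, $\bar{\mathbb E}Y_i^2\le C\omega_i$ and $\bar{\mathbb E}(Y_i-Y_{il})^2\le C\omega_i\bar{\mathbb E}\|\tilde h-\tilde h_{(l)}\|^2$. With (A.1) this gives
$$
n^2\,\bar{\mathbb E}\Delta_2^2\le\sum_i\bar{\mathbb E}Y_i^2+\sum_{i\ne l}\bar{\mathbb E}(Y_i-Y_{il})^2\le Cn\omega(1+\mathcal E).
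$$

*Control of $\Delta_4$.* In case (ii), $m_i(h)=h^\top\Sigma h=m(h)$, so $\Delta_4=0$. In case (i), let $G(a)=n^{-1}\sum_i\ell_i(a)-\mathbb E\ell_1(a)$. Then $G(0)=0$, and $G'(a)$ is a centered average of i.i.d. variables bounded by one, so $\mathbb EG'(a)^2\le1/n$. Chebyshev's inequality for $x_0^\top h$ gives
$$
|\Delta_4|\le\sup_{\|h\|\le2B}\bar{\mathbb E}|G(x_0^\top h)|\le\int_{\mathbb R}|G'(a)|\min\{1,C/a^2\}\,da .
$$
Minkowski's inequality now yields $\mathbb E\Delta_4^2\le C/n$.

*Control of $\Delta_1$.* Case (i) is immediate. In case (ii), put $D=\|d\|^2/n$. Then $|\Delta_1|\le D+2\sqrt{DW}$, where
$$
W=\frac1n\sum_i(x_i^\top\tilde h_{(i)}-\varepsilon_i)^2=\frac{\|\varepsilon\|^2}{n}+\Delta_2+\frac1n\sum_im_i(\tilde h_{(i)})\le C\omega+|\Delta_2| .
$$
The claim is trivial if $D\ge1$ or $|\Delta_2|\ge1$. Otherwise $\Delta_1^2\le C\omega D$. ∎

## B. Proofs of the main theorems

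### B.1. Theorems 3.1 and 3.6 for the covariance-dependent estimator

Insert Proposition A.1(a) into Lemma A.2, take the expectation over $\varepsilon$, and use (A.2). This proves Theorem 3.1.

Under the assumptions of Theorem 3.6, Proposition A.1(b) gives $\mathbb E|\Delta_1|\le Ct\sqrt{\log n/n}$. The other four residuals have $L^2$ norm at most $Ct/\sqrt n$. This proves the bound for $\widetilde{\mathcal R}_t$.

Replacing $d$ by $\hat d$ shows that both bounds also hold when the weights in (1.1) are replaced by $x_0^\top Q_{ts}x_0/\sqrt n$.

### B.2. Theorems 3.3 and 3.6 for the covariance-free estimator

Given $I$, the reduced run is an instance of (2.2) with $n-1$ observations and step sizes multiplied by $\sqrt{1-1/n}$. Its probed weights are exactly $\hat w_{ts}$, with $x_I$ in the role of $x_0$.

Let $\check{\mathcal R}_t$ be the risk of $\check b^t$, and let $\check\Omega_t$ be the event $\Omega_t$ for the reduced run with $2B$ in place of $B$. By Section B.1, $\widehat{\mathcal R}_t-\check{\mathcal R}_t$ satisfies the required bounds on $\check\Omega_t$. It remains to compare the two runs.

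Pad $\check u^s$ with a zero in position $I$. Write
$$
a^s=\check b^{s-1}+\theta(\check b^{s-1}-\check b^{s-2})-b^*,\qquad \check b^{-1}=0 .
$$
By Assumption 4, the padded run solves (2.2) with the $I$th coordinate of the residual replaced by zero. By firm nonexpansiveness, $v^s=u^s-\check u^s$ and $k^s=b^s-\check b^s$ therefore satisfy the hypotheses of Lemma C.1 with
$$
\alpha^s=n^{-1/2}(x_I^\top a^s-\varepsilon_I)\,e_I,\qquad\beta^s=0 .
$$
So there is a constant $C_1$ such that, on $\Omega_t$ and for all $r\le t$,
$$
\|v^r\|^2+\|k^r\|^2\le\frac{C_1}{\sqrt n}\sum_{s\le r}|u_I^s|\big(|x_I^\top a^s|+|\varepsilon_I|\big). \tag{B.1}
$$
Define
$$
S=\frac{C_1}{\sqrt n}\sum_{s\le t}|u_I^s|\Big(|x_I^\top a^s|\,\mathbb I\{\|a^s\|\le6B\}+|\varepsilon_I|\Big).
$$
Since $I$ is uniform and independent of the data, $\mathbb E[\mathbb I_{\Omega_t}(u_I^s)^2]\le B^2/n$. Also, $x_I$ is independent of $a^s$. Cauchy–Schwarz and either alternative in Assumption 4 give $\mathbb E[\mathbb I_{\Omega_t}S]\le Ct/n$.

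On $\Omega_t\cap\{S\le1\}$, induction on $r$ shows that $\|v^r\|^2+\|k^r\|^2\le S$ for all $r\le t$. Indeed, if this holds at all earlier times, then $\|a^s\|\le3(B+1)\le6B$ for $s\le r$, and (B.1) applies.

On this event, therefore, $\check\Omega_t$ holds, and (A.3) gives $(\check{\mathcal R}_t-\mathcal R_t)^2\le CS$. Finally, $\mathbb P(\Omega_t\cap\{S>1\})\le Ct/n$ by Markov's inequality. This completes both proofs. ∎

## C. Derivative identities and Stein tools

### C.1. Energy inequality

The next lemma is a version with inputs of the basic estimate in Chambolle and Pock (2011).

**Lemma C.1.** *Let $\rho=\sqrt{\sigma\tau}\|A\|<1$, $v^0=0$ and $k^0=k^{-1}=0$. Suppose that for all $s\ge1$,*
$$
\begin{aligned}
\|v^s\|^2&\le\big\langle v^s,\ \theta v^{s-1}+\sigma(A\bar k^{s-1}+\alpha^s)\big\rangle,\\
\|k^s\|^2&\le\big\langle k^s,\ k^{s-1}-\tau(A^\top v^s-\beta^s)\big\rangle,
\end{aligned}
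$$
*where $\bar k^s=k^s+\theta(k^s-k^{s-1})$. Then for every $r\ge1$,*
$$
\frac{1-\rho^2}{2\sigma}\|v^r\|^2+\frac1{2\tau}\|k^r\|^2\le\sum_{s=1}^r\big(\langle\alpha^s,v^s\rangle+\langle\beta^s,k^s\rangle\big). \tag{C.1}
$$

*Proof.* Put $a^s=k^s-k^{s-1}$. Put $q^s=v^s-\theta v^{s+1}$ for $s<r$, and $q^r=v^r$. Divide the two hypotheses by $\sigma$ and $\tau$, add them, and sum over $s\le r$. Since $\bar k^{s-1}-k^s=\theta a^{s-1}-a^s$, the right side of (C.1) is at least
$$
\frac1\sigma\sum_s\langle v^s,v^s-\theta v^{s-1}\rangle+\frac1\tau\sum_s\langle k^s,a^s\rangle+\sum_s\langle q^s,Aa^s\rangle .
$$
Expanding the squares and using $\theta\le1$ gives
$$
\sum_s\langle v^s,v^s-\theta v^{s-1}\rangle\ge\frac12\sum_s\|q^s\|^2,\qquad
\sum_s\langle k^s,a^s\rangle=\frac12\|k^r\|^2+\frac12\sum_s\|a^s\|^2 .
$$
Conclude with $|\langle q^s,Aa^s\rangle|\le\|a^s\|^2/(2\tau)+\rho^2\|q^s\|^2/(2\sigma)$. ∎

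By Assumption 2, the lemma applies to every solution of (2.3).

The iterates are locally Lipschitz in $Z$, and $A\bar b^s-y/\sqrt n=A\bar h^s-\varepsilon/\sqrt n$. Apply the chain rule along coordinate lines. For almost every $Z$, the derivatives of $(u^s,h^s)$ in a direction $\dot Z$ then solve (2.3) with
$$
\alpha^s=\dot A\,\bar h^{s-1},\qquad\beta^s=-\dot A^\top u^s, \tag{C.2}
$$
where $\dot A$ has rows $\nabla H(z_i)\dot z_i/\sqrt n$.

**Lemma C.2.** *On $\{\chi>0\}$ we have $\|P_{sr}\|\vee\|Q_{sr}\|\le C$ for all $r\le s$. The functions $\chi$, $\chi u^s$ and $\chi h^s$, for $s\le t$, are bounded and $Ct/\sqrt n$-Lipschitz in $Z$.*

*Proof.* Work on $\{\chi>0\}$. Suppose the input to (2.3) is nonzero only at time $r$. For every $s\ge r$, (C.1) gives
$$
\|(v^s,k^s)\|^2\le C\|(\alpha^r,\beta^r)\|\,\|(v^r,k^r)\| .
$$
Taking $s=r$ first, we obtain $\|(v^s,k^s)\|\le C\|(\alpha^r,\beta^r)\|$. This bounds $P_{sr}$ and $Q_{sr}$.

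The inputs (C.2) have norm at most $C\|\dot Z\|_{\rm F}/\sqrt n$. By linearity, $\|\nabla u^s\|\vee\|\nabla h^s\|\le Ct/\sqrt n$ in operator norm. The same bound follows for the gradients of $N$, of $\chi$ and of the two products. On $\{\chi=0\}$ the gradients of $\chi$ and of the products vanish almost everywhere. ∎

### C.2. A second-order Stein inequality beyond Gaussian designs

For a standard Gaussian vector $z$ and a vector field $V$, let $\delta(V)=z^\top V-\operatorname{div}V$. For $U$ and $V$ in the Gaussian Sobolev space $W^{1,2}$,
$$
\mathbb E\langle\nabla U,V\rangle=\mathbb E[U\delta(V)],\qquad
\mathbb E\,\delta(V)^2\le\mathbb E\|V\|^2+\mathbb E\|\nabla V\|_{\rm F}^2; \tag{C.3}
$$
see Bellec and Zhang (2021).

For $x=H(z)$ we use the Stein kernel of Nourdin and Peccati (2012, Sections 2.8–2.9). Stein kernels were applied to risk estimation in the sequence model by Fathi et al. (2022). With $z'$ an independent copy of $z$, define
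$$
\Gamma(z)=\int_0^1\mathbb E_{z'}\nabla H\big(az+\sqrt{1-a^2}\,z'\big)\,da,\qquad
\mathcal T(z)=\nabla H(z)\,\Gamma(z)^\top .
$$
Then $\|\Gamma\|\le\kappa$, $\|\mathcal T\|\le\kappa^2$, and $\delta(\Gamma^\top w)=w^\top x$ for every fixed $w\in\mathbb R^p$. For a Gaussian design, $\mathcal T=\Sigma$. Write $\Gamma_i=\Gamma(z_i)$ and $\mathcal T_i=\mathcal T(z_i)$.

**Lemma C.3.** *(a) For every Lipschitz function $V(z)\in\mathbb R^p$,*
$$
\mathbb E\big(x^\top V-\operatorname{Tr}(\Gamma^\top\nabla V)\big)^2\le3\kappa^2\,\mathbb E\big[\|V\|^2+\|\nabla V\|_{\rm F}^2\big].
$$
*(b) If $p\le\gamma n$, then*
$$
\Xi=\sup_{\|M\|_{\rm F}\le1}\ \sum_{i=1}^n\big(\operatorname{Tr}[M(\mathcal T_i-\Sigma)]\big)^2
\quad\text{satisfies}\quad\mathbb E\,\Xi\le Cn\log n .
$$

*Proof.* (a) For fixed $w$, Gaussian integration by parts in $z'$ gives
$$
\nabla(\Gamma^\top w)=\int_0^1\frac{a}{\sqrt{1-a^2}}\ \mathbb E_{z'}\Big[\nabla H\big(az+\sqrt{1-a^2}z'\big)^\top w\,z'^\top\Big]\,da .
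$$
By Bessel's inequality, the inner expectation has Frobenius norm at most $\kappa\|w\|$. Hence $\|\nabla(\Gamma^\top w)\|_{\rm F}\le\kappa\|w\|$ at every point. The product rule then gives
$$
\|\nabla(\Gamma^\top V)\|_{\rm F}\le\kappa\|V\|+\kappa\|\nabla V\|_{\rm F},\qquad
\delta(\Gamma^\top V)=x^\top V-\operatorname{Tr}(\Gamma^\top\nabla V).
$$
Now apply (C.3).

(b) Take $V=Mx$ in (a). The variable $x^\top Mx-\operatorname{Tr}(M\mathcal T)$ is centered, with variance at most $6\kappa^4\|M\|_{\rm F}^2$. The Poincaré inequality gives
$$
\operatorname{Var}(x^\top Mx)\le4\kappa^4\|M\|_{\rm F}^2. \tag{C.4}
$$
Hence $\mathbb E(\operatorname{Tr}[M(\mathcal T-\Sigma)])^2\le20\kappa^4\|M\|_{\rm F}^2$.

Thus $\Xi$ is the top eigenvalue of a sum of $n$ independent positive semidefinite rank-one matrices of size $p^2$. Each has norm $\|\mathcal T_i-\Sigma\|_{\rm F}^2\le4\kappa^4p$, and its mean has norm at most $20\kappa^4$. The matrix Chernoff bound (Tropp, 2015, Theorem 5.1.1) gives $\mathbb E\,\Xi\le2\cdot20\kappa^4n+4\kappa^4p\log(p^2)$. ∎

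The uniformity in (b) lets us take $M=Q_{ts}$, although this matrix depends discontinuously on every row of $X$.

### C.3. Proof of Proposition A.1

**Step 1: sensitivity for general designs.** By Lemma C.2, $\nabla\tilde h^s$ has operator norm at most $Ct/\sqrt n$, and its rank is at most $p$. So $\mathcal E$ is finite, and $\mathcal E\le Ct^2$ when $p\le\gamma n$.

**Step 2: sensitivity for Gaussian designs.** Now $H$ is a matrix with $HH^\top=\Sigma$. Apply (C.1) and (C.2) with $\dot Z=e_ie_j^\top$, and sum over $i$ and $j$. On $\{\chi>0\}$, for $r\le t$,
$$
\frac{\|\nabla h^r\|_{\rm F}^2}{2\tau}\le\sum_{s\le r}\Theta_s,\qquad
\Theta_s=\frac1{\sqrt n}\sum_{i,j}\Big\{(\partial_{ij}u_i^s)(H^\top\bar h^{s-1})_j-u_i^s\,\partial_{ij}(H^\top h^s)_j\Big\}. \tag{C.5}
$$
Fix $s$, and put $U=\chi u^s$, $V=\chi H^\top h^s$ and $\bar V=\chi H^\top\bar h^{s-1}$. The product rule gives
$$
\chi^2\Theta_s=\frac1{\sqrt n}\sum_{i,j}\Big\{(\partial_{ij}U_i)\bar V_j-U_i\,\partial_{ij}V_j\Big\}
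+\frac1{\sqrt n}\sum_{i,j}(\partial_{ij}\chi)\,u_i^s\,(V_j-\bar V_j).
$$
By Lemma C.2, the last term is at most $Ct/n\le C$ in absolute value.

Let $\delta_i$ be the operator $\delta$ in the variable $z_i$. We have $-\sum_j\partial_{ij}V_j=\delta_i(V)-z_i^\top V$. Together with the first identity in (C.3), this yields
$$
\bar{\mathbb E}[\chi^2\Theta_s]\le\frac1{\sqrt n}\sum_i\bar{\mathbb E}\big[U_i\,\delta_i(V+\bar V)\big]-\bar{\mathbb E}\big[\chi^2\langle u^s,Ah^s\rangle\big]+C .
$$
The middle term is bounded by $C$, and $\|U\|\le2B$. The inequality in (C.3) gives $\sum_i\bar{\mathbb E}\,\delta_i(V+\bar V)^2\le C(n+\mathcal E)$. By Cauchy–Schwarz,
$$
\bar{\mathbb E}[\chi^2\Theta_s]\le C\big(1+\sqrt{\mathcal E/n}\big).
$$
Since $\|\nabla\tilde h^r\|_{\rm F}^2\le2\chi^2\|\nabla h^r\|_{\rm F}^2+Ct^2/n$, inequality (C.5) implies
$$
\mathcal E\le Ct\big(1+\sqrt{\mathcal E/n}\big)+Ct^2/n .
$$
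As $\mathcal E$ is finite and $t\le n$, we conclude that $\mathcal E\le C(t+t^2/n)\le Ct$.

**Step 3: corrected predictions.** By (C.2) and (2.4), for $s\le t$,
$$
\nabla_i\tilde h^s=h^s(\nabla_i\chi)^\top+\frac{\chi}{\sqrt n}\Big(\sum_{r\le s}P_{sr}e_i(\bar h^{r-1})^\top-J_i^s\Big)\nabla H(z_i).
$$
Multiply by $\Gamma_i^\top$ and take the trace. This gives $d^s=\xi^{(1)}+\xi^{(2)}+\xi^{(3)}+\xi^{(4)}$, where
$$
\begin{aligned}
\xi^{(1)}_i&=x_i^\top(\tilde h^s-\tilde h^s_{(i)})-\operatorname{Tr}(\Gamma_i^\top\nabla_i\tilde h^s),
&\xi^{(2)}_i&=(h^s)^\top\Gamma_i\nabla_i\chi,\\
\xi^{(3)}_i&=\frac{\chi}{\sqrt n}\sum_{r\le s}(\bar h^{r-1})^\top\mathcal T_iP_{sr}e_i,
&\xi^{(4)}_i&=-\frac{\chi}{\sqrt n}\sum_{r\le s}u_i^r\operatorname{Tr}[Q_{sr}(\mathcal T_i-\Sigma)].
\end{aligned}
$$
Apply Lemma C.3(a) in the variable $z_i$ to $\tilde h^s-\tilde h^s_{(i)}$. With (A.1), this gives $\bar{\mathbb E}\|\xi^{(1)}\|^2\le C\mathcal E$. Lemma C.2 gives $\|\xi^{(2)}\|^2\le Ct^2/n$.

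For a Gaussian design, $\xi^{(4)}=0$ and $\xi^{(3)}=\chi n^{-1/2}\sum_rP_{sr}^\top\Sigma\bar h^{r-1}$, whose squared norm is at most $Ct^2/n$. Hence
$$
\bar{\mathbb E}\|d^s\|^2\le Ct\qquad\text{for all }s\le t. \tag{C.6}
$$

For a general design with $p\le\gamma n$, we have $|\xi_i^{(3)}|\le Ct/\sqrt n$. So the first three terms have expected $\ell_1$ norm at most $Ct\sqrt n$. For the fourth, Cauchy–Schwarz over $i$ gives
$$
\|\xi^{(4)}\|_1\le\frac{\chi}{\sqrt n}\sum_{r\le s}\|u^r\|\,\|Q_{sr}\|_{\rm F}\sqrt\Xi\le Ct\sqrt\Xi .
$$
By Lemma C.3(b), $\bar{\mathbb E}\|d^t\|_1\le Ct\sqrt{n\log n}$.

**Step 4: the probe.** We have $\hat d^t-d^t=\chi(\hat c^t-c^t)$, and $c^t$ is the mean of $\hat c^t$ over $x_0$. When $p\le\gamma n$, (C.4) and Lemma C.2 give
$$
\bar{\mathbb E}\|\hat d^t-d^t\|^2\le\frac Cn\,\bar{\mathbb E}\Big[\chi^2\sum_i\|J_i^t\|_{\rm F}^2\Big]
\le\frac{Ct}{n}\,\bar{\mathbb E}\Big[\chi^2\sum_{s\le t}\|u^s\|^2\|Q_{ts}\|_{\rm F}^2\Big]\le Ct^2 .
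$$
This completes the proof of (b).

For a Gaussian design, the variance of $x_0^\top J_i^tx_0$ over $x_0$ is at most $2\kappa^2\|J_i^tH\|_{\rm F}^2$. Apply (C.1) with $\alpha^s=0$ and $\beta^s=u_i^sHe_j$, for which $k^s=J_i^sHe_j$. Summing over $i$ and $j$ gives, on $\{\chi>0\}$,
$$
\sum_i\|J_i^tH\|_{\rm F}^2\le2\tau\sqrt n\sum_{s\le t}\langle u^s,c^s\rangle .
$$
Now $\chi c_i^s=d_i^s+x_i^\top\tilde h^s_{(i)}-x_i^\top\tilde h^s$. We have (C.6), $\bar{\mathbb E}(x_i^\top\tilde h^s_{(i)})^2\le C$ by independence, and $\|X\tilde h^s\|^2\le Cn$. Therefore $\bar{\mathbb E}\|\chi c^s\|^2\le Cn$, and
$$
\bar{\mathbb E}\|\hat d^t-d^t\|^2\le\frac{C}{\sqrt n}\sum_{s\le t}\bar{\mathbb E}\|\chi c^s\|\le Ct .
$$
This completes the proof of (a). ∎

## D. Proof of Theorem 3.2

### D.1. Part (a)

We use the following estimate of Szarek (1991, Theorem 1.2). If $s_1\ge\dots\ge s_n$ are the singular values of an $n\times n$ matrix with i.i.d. $N(0,1/n)$ entries, then
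$$
\mathbb P(s_{n-j}>C_0j/n)\le C_0e^{-c_0j^2}\qquad(1\le j\le n/2),
$$
with absolute constants $c_0,C_0>0$.

Put $c_1=\min\{1/4,1/(2C_0)\}$, $k=\lfloor c_1n/t\rfloor$ and $p=n-k$. Let the noise have variance $c_2/t$, with $c_2\le1$ chosen below. By taking $c$ small in the condition $t\le cn$, we may assume that $k$ and $n$ exceed any given constant.

Complete $A$ to a square Gaussian matrix. Deleting columns does not increase singular values, so Szarek's bound with $j=2k$ applies to $A$. Together with the standard bound on the operator norm, it shows that with probability at least $0.9$,
$$
\|A\|\le8/3\quad\text{and}\quad A\text{ has at least }k\text{ singular values in }(0,1/t]. \tag{D.1}
$$

**The linear run.** Assume (D.1), and first replace $\phi$ by the identity. Let $e=\varepsilon/\sqrt n$, and let $\Pi$ be the projection onto $\ker A^\top$, which has dimension $k$. Then $\Pi u^s=-\sigma s\,\Pi e$.

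For a singular value $\lambda$, write $\sigma\lambda=\sin\vartheta$ with $\vartheta\in(0,\pi/2)$. A subscript $\lambda$ denotes the coordinate along the corresponding singular vector. The quantity $q_s=1-\lambda b^s_\lambda/e_\lambda$ satisfies
$$
q_s=\cos^2\!\vartheta\,(2q_{s-1}-q_{s-2}),\qquad q_0=q_{-1}=1 .
$$
The characteristic roots are $\cos\vartheta\,\exp(\pm\mathrm i\vartheta)$, so
$$
b^s_\lambda=\frac{1-\cos^s\!\vartheta\cos(s\vartheta)}{\lambda}\,e_\lambda,\qquad
u^s_\lambda=-\frac{\cos^{s-1}\!\vartheta\,\sin(s\vartheta)}{\lambda}\,e_\lambda. \tag{D.2}
$$
Consequently,
$$
\max_{s\le t}\big(\|b^s\|^2+\|u^s\|^2\big)\le5\sum_\lambda\frac{e_\lambda^2}{\lambda^2}+t^2\|\Pi e\|^2 .
$$
Since $\mathbb E\operatorname{Tr}[(A^\top A)^{-1}]=np/(k-1)$, the right side has mean at most $Cc_2$. Choose $c_2$ so that it is below one with probability at least $0.9$. On that event the projection onto the unit ball is never active. The actual run and its Jacobians then coincide with the linear ones, and $\Omega_t$ holds.

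**The error of the linear run.** The corrected residual, divided by $\sqrt n$, is $e-Ab^t-n^{-1}\sum_s\operatorname{Tr}(Q_{ts})u^s$. Its projection onto $\ker A^\top$ is $(1+m)\Pi e$, where
$$
m=\frac{\sigma}{n}\sum_{s\le t}s\operatorname{Tr}Q_{ts}.
$$
To compute $m$, feed (2.3) with $\alpha^s=0$ and with $\beta^s$ equal to $\sigma s$ times a right singular vector. The substitution $v^s_\lambda\mapsto v^s_\lambda-\sigma s/\lambda$ turns this system into the recursion solved in (D.2), with $e_\lambda=1/\lambda$. Hence
$$
m=\frac1n\sum_\lambda\frac{1-\cos^t\!\vartheta\cos(t\vartheta)}{\lambda^2}.
$$
Every term is nonnegative. If $\lambda\le1/t$, then $\lambda/4\le\vartheta\le1/t$, and the term is at least $(1-\cos t\vartheta)/\lambda^2\ge t^2/48$. By (D.1), $m\ge kt^2/(48n)\ge c't$ for an absolute constant $c'>0$.

For the linear run, it follows that
$$
\widetilde{\mathcal R}_t-\mathcal R_t=(m^2+2m)\|\Pi e\|^2+\big(\text{a function of }A\text{ and }e-\Pi e\big).
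$$
Given $A$ and $e-\Pi e$, the variable $\|\Pi e\|^2$ is $c_2/(tn)$ times a chi-square variable with $k$ degrees of freedom. The density of the latter is at most $C/\sqrt k$. So, with conditional probability at least $0.9$, the absolute error is at least a constant multiple of
$$
t^2\cdot\frac{\sqrt k}{tn}\asymp\sqrt{t/n}.
$$
The three exceptional events have total probability at most $0.3$. ∎

### D.2. Part (b)

The LAD problem is a linear program. Almost surely it has a minimizer that interpolates a set $\mathcal I$ of exactly $p$ observations, and the corresponding block $A_{\mathcal I}$ is invertible.

Outside $\mathcal I$, any dual solution equals $n^{-1/2}$ times the sign of the residual. On $\mathcal I$ it is then determined by $A^\top u=0$. For each of the finitely many choices of $\mathcal I$ and of signs, the resulting $u_{\mathcal I}$ has a density. So $|u_i|<n^{-1/2}$ on $\mathcal I$ almost surely. Every minimizer must therefore interpolate $\mathcal I$, and the saddle point is unique.

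The iterates converge to this saddle point (Chambolle and Pock, 2011, Theorem 1). The limiting argument of $\phi$ is strictly inside the clipping interval on $\mathcal I$, and strictly outside it elsewhere. Hence $\Phi_s$ is eventually the coordinate projection onto $\mathcal I$.

From then on, (2.3) is a time-invariant system with matrix $A_{\mathcal I}$. As in Section D.1, its nonzero characteristic roots have modulus $(1-\sigma\tau\lambda^2)^{1/2}<1$, where $\lambda$ ranges over the singular values of $A_{\mathcal I}$.

Take $\alpha^s=0$ and the convergent input $\beta^s=u_i^se_j$. The state converges to an equilibrium, at which the dual equation reads $A_{\mathcal I}k=0$. Thus $\sum_su_i^sQ_{ts}\to0$ for every $i$, and the correction in (1.1) vanishes. ∎

## E. Proof of Theorem 3.4

In this appendix, constants may depend on all the fixed parameters, and "with high probability" means with probability tending to one. Assumption 5 and the standard bound on $\|A\|$ give $\sqrt{\sigma\tau}\|A\|\le1-c$ with high probability.

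### E.1. Optimization error

**Lemma E.1.** *Let $f$ be 1-Lipschitz and $g$ finite. Suppose that $\sqrt{\sigma\tau}\|A\|\le1-c$ and that $\mathcal F$ has a minimizer $\hat b$ with $\|\hat b\|\le B_0$. Then the Chambolle–Pock iterates $b^t$ converge to a minimizer, and for all $t\ge1$,*
$$
\|u^t\|\le1,\qquad\|b^t\|\le C,\qquad\mathcal F(b^t)-\min\mathcal F\le C/\sqrt t .
$$

*Proof.* The domain of $f^*$ lies in the unit ball, which bounds the dual iterates and the dual solutions. The map $(b^{t-1},u^t)\mapsto(b^t,u^{t+1})$ is firmly nonexpansive in the norm defined by
$$
\begin{pmatrix}I/\tau&-A^\top\\-A&I/\sigma\end{pmatrix},
$$
and its fixed points are the saddle points (He and Yuan, 2012). This norm is equivalent to the Euclidean norm.

Hence the iterates converge, and their distance to any saddle point is nonincreasing. The squared increments are nonincreasing and have bounded sum. It follows that $\|b^t\|\le C$ and $\|b^t-b^{t-1}\|+\|u^t-u^{t-1}\|\le C/\sqrt t$.

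The optimality conditions of the two proximal steps now read
$$
u^t\in\partial f\big(Ab^t-y/\sqrt n+a_1\big),\qquad -A^\top u^t+a_2\in\partial g(b^t),
$$
with $\|a_1\|+\|a_2\|\le C/\sqrt t$. Add the two subgradient inequalities at $\hat b$ and use that $f$ is 1-Lipschitz. This gives $\mathcal F(\hat b)\ge\mathcal F(b^t)-2\|a_1\|-\|a_2\|\,\|\hat b-b^t\|$. ∎

We can therefore enlarge $B$ so that $\bigcap_t\Omega_t$ holds with high probability. Let $S=\{b:\|b-b^*\|\le B\}$, which contains $0$.

### E.2. Approximate minimizers have nearly the same risk

Assume case (a) of Assumption 5. Define
$$
v(b)=\big(\Sigma^{1/2}(b-b^*),-\varsigma\big)\in\mathbb R^{p+1},\qquad r(b)=\|v(b)\| .
$$
The test residual of $b$ is $N(0,r(b)^2)$. So on $S$ the risk is a Lipschitz function of $r(b)$. Put $\epsilon_n=K\sqrt{\log n/n}$ for a large constant $K$.

**Lemma E.2.** *There are deterministic numbers $r_*=r_{*,n}$ with the following property. For any deterministic $\delta_n\ge0$, with high probability, every $b\in S$ with $\mathcal F(b)\le\min\mathcal F+\delta_n$ satisfies*
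$$
|r(b)-r_*|\le C\sqrt{\delta_n+\epsilon_n}.
$$

*Proof.* We use the localization method that Miolane and Montanari (2021) and Celentano, Montanari and Wei (2023) developed for the squared loss.

*The auxiliary problem.* We have $Xb-y=Gv(b)$ for a standard Gaussian matrix $G$. For independent standard Gaussian vectors $\zeta\in\mathbb R^n$ and $\xi\in\mathbb R^{p+1}$, set
$$
\Lambda(r,s)=\max_{u\in\mathcal U}\Big\{\frac{r\,\zeta^\top u}{\sqrt n}+s\|u\|-f^*(u)\Big\},\qquad
s(b)=\frac{\xi^\top v(b)}{\sqrt n},
$$
and $\varphi(b)=\Lambda(r(b),s(b))+g(b)$. The convex Gaussian min-max theorem (Thrampoulidis, Abbasi and Hassibi, 2018) states that, for every deterministic closed $S'\subset S$ and every real $a$,
$$
\mathbb P\big(\min_{S'}\mathcal F<a\big)\le2\,\mathbb P\big(\min_{S'}\varphi\le a\big),\qquad
\mathbb P\big(\min_{S}\mathcal F>a\big)\le2\,\mathbb P\big(\min_{S}\varphi\ge a\big). \tag{E.1}
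$$

Let $\bar\Lambda=\mathbb E\Lambda$, and define $\bar\varphi$ from $\bar\Lambda$ as $\varphi$ is defined from $\Lambda$. The function $\bar\Lambda$ is convex, even in $r$ and 1-Lipschitz in $s$, with $\bar\Lambda(0,0)=f(0)=0$.

The function $\Lambda$ is $|r|/\sqrt n$-Lipschitz in $\zeta$ and $(1+\|\zeta\|/\sqrt n)$-Lipschitz in $(r,s)$. With high probability, $(r(b),s(b))$ stays in a fixed square for $b\in S$. Gaussian concentration on a grid of mesh $1/n$ therefore gives $\sup_S|\varphi-\bar\varphi|\le\epsilon_n$ with high probability.

For each deterministic nonempty closed $S'\subset S$, the value $\min_{S'}\bar\varphi$ is $C/\sqrt n$-Lipschitz in $\xi$. It is thus within $\epsilon_n$ of its mean with high probability. Write $M=\min_S\bar\varphi$ and $\mu=\mathbb EM$. The second inequality in (E.1) gives, with high probability,
$$
\min\mathcal F\le\mu+3\epsilon_n. \tag{E.2}
$$
By Assumption 5(a), it follows that $M\ge1/(2B_0)$ with high probability.

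*Quadratic growth.* Let $b_\xi$ be a measurably chosen minimizer of $\bar\varphi$ on $S$, and put $(r_0,s_0)=(r(b_\xi),s(b_\xi))$. The function $r(\cdot)$ is smooth and $s(\cdot)$ is affine. The first-order condition therefore provides $(\pi,\nu)\in\partial\bar\Lambda(r_0,s_0)$ such that, for all $b\in S$,
$$
\pi\langle\nabla r(b_\xi),b-b_\xi\rangle+\nu\big(s(b)-s_0\big)+g(b)-g(b_\xi)\ge0 .
$$
Here $|\nu|\le1$, and $\pi\ge0$ because $\bar\Lambda$ is even in $r$. The map $w\mapsto(\|w\|^2+\varsigma^2)^{1/2}$ is 1-Lipschitz and strongly convex on bounded sets. Hence, for all $b\in S$,
$$
\bar\varphi(b)-M\ \ge\ \pi\big(r(b)-r_0\big)+\nu\big(s(b)-s_0\big)+g(b)-g(b_\xi)\ \ge\ c\,\pi\big(r(b)-r_0\big)^2. \tag{E.3}
$$

We next bound $\pi$ from below. The subgradient inequality at $(0,0)$ gives $\bar\Lambda(r_0,s_0)\le\pi r_0+\nu s_0$. The middle expression in (E.3) is nonnegative at $b=0$, and $g(0)=0$. Together these give
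$$
M\le\pi r_0+\nu s_0+g(b_\xi)\le\pi r(0)+\nu s(0).
$$
Since $r(0)\le C$ and $s(0)=O_{\mathbb P}(n^{-1/2})$, we obtain $\pi\ge c$ with high probability.

*Localization.* Let $r_*$ be a median of $r_0$. Let $M_+$ and $M_-$ be the minima of $\bar\varphi$ over $S\cap\{r\ge r_*\}$ and $S\cap\{r\le r_*\}$. Each equals $M$ with probability at least $1/2$. By concentration, $M_\pm\le M+4\epsilon_n$ with high probability. Applying (E.3) at the two constrained minimizers gives $|r_0-r_*|\le C\sqrt{\epsilon_n}$.

Now let $S'=\{b\in S:|r(b)-r_*|\ge C'\sqrt{\delta_n+\epsilon_n}\}$ for a large constant $C'$. By (E.3), $\min_{S'}\varphi>\mu+4\epsilon_n+\delta_n$ with high probability. The first inequality in (E.1) and (E.2) then give $\min_{S'}\mathcal F>\min\mathcal F+\delta_n$ with high probability. ∎

### E.3. Completion of the proof

In case (a), combine Lemma E.1 with Lemma E.2 for $\delta_n=C/\sqrt T$. With high probability,
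$$
\sup_{T\le t\le\infty}|\mathcal R_t-\mathcal R_T|\le C\big(T^{-1/4}+(\log n/n)^{1/4}\big). \tag{E.4}
$$
In case (b), Lemma E.1 and strong convexity give $\|b^t-b^\infty\|^2\le C/\sqrt t$. So (E.4) follows from (A.3).

By Theorems 3.1 and 3.3, for $\eta\le1$, the probability that $\Omega_t$ holds and the error at time $t$ exceeds $\eta$ is at most $Ct/(n\eta^2)$. Hence the error at time $T$ is $O_{\mathbb P}(\sqrt{T/n})$ when $T=o(n)$. By a union bound, the largest error over $t\le T$ is $O_{\mathbb P}(T/\sqrt n)$ when $T=o(\sqrt n)$.

Add (E.4) to these bounds. Its second term can be dropped, because $\sqrt{T/n}+T^{-1/4}\ge n^{-1/6}$. ∎

### E.4. The Lasso penalty

**Lemma E.3.** *Let the design and $b^*$ be as in Assumption 5, with $\varepsilon_i\sim N(0,\varsigma^2)$. For the LAD-Lasso and the square-root Lasso with fixed $\lambda>0$, there is $c>0$ such that, with high probability,*
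$$
\mathcal F(b)\ge c\max\{1,\|b\|\}\qquad\text{for all }b .
$$
*In particular, with high probability, $\min\mathcal F\ge c$ and every minimizer has norm at most $C$.*

*Proof.* Both losses are at least $\|Xb-y\|_1/n$. For $\eta\in(0,1)$, let
$$
\mathcal K=\{(b,a):\|b\|\le1,\ |a|\le1,\ \|b\|_1\le\eta\sqrt n\},\qquad
W=\sup_{\mathcal K}\Big|\frac{\|Xb-ay\|_1}{n}-\mathbb E|x_1^\top b-ay_1|\Big| .
$$
Symmetrization and contraction give $\mathbb EW\le4n^{-1/2}\,\mathbb E\sup_{\mathcal K}|x_1^\top b-ay_1|$. For $q>0$ and $(b,a)\in\mathcal K$,
$$
|x_1^\top b|\le q\eta\sqrt n+\Big(\sum_j(|x_{1j}|-q)_+^2\Big)^{1/2},\qquad
\mathbb E(|x_{1j}|-q)_+^2\le C/q^2 .
$$
Take $q=\eta^{-1/2}$. Since $W$ is a $C/\sqrt n$-Lipschitz function of standard Gaussian variables, $W\le C\sqrt\eta$ with high probability.

On the other hand, $\mathbb E|x_1^\top b-ay_1|\ge2c_3\max\{\|b\|,|a|\}$ for a constant $c_3>0$. Fix $\eta$ so small that $W\le c_3$ with high probability.

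Given any $b$, put $m=\max\{1,\|b\|\}$. If $\|b\|_1>m\eta\sqrt n$, the penalty is at least $\lambda\eta m$. Otherwise $(b/m,1/m)\in\mathcal K$, and the loss is at least $c_3m$. This proves the first claim. The bound on the minimizers follows because $\mathcal F(0)\le\|y\|/\sqrt n\le C$ with high probability. ∎
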